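# Casimir self-energy and self-stress for scalar fields interacting with material bodies of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scalar field whose mass takes one value inside a body and another outside it. For a plane slab, Fialkovsky, Markov and Pis'mak obtained a finite self-pressure without renormalization conditions and proposed to look for such a construction in other geometries. We give it for bodies of arbitrary shape, at arbitrary coupling and including the massless case.

The self-energy is expressed as an integral of the squared propagator, with no subtractions. It is positive, it is finite under an explicit necessary and sufficient condition on the body, and it lies within a factor of two of a pairwise integral. Our main result is that the self-stress is compressive for every shape: under a dilation by a factor $R$ the self-energy obeys $\frac12\mathcal E\le R\,\partial_R\mathcal E<3\mathcal E$. The sign persists for dispersive scalar dielectrics and at any temperature. The ball has the least self-energy at given volume, and we derive a convergent formula for the pressure on it.

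## 1. Introduction

A macroscopic body changes the ground state of a quantum field. For two disjoint bodies the resulting Casimir interaction [1] is finite, and much is known about its sign. Mirror images attract [2]. For scalar fields and positive potentials, Schaden has argued that attraction holds whenever a plane separates the bodies [3].

The action of the vacuum on a single body is less well understood. Casimir expected a conducting shell to be compressed, but Boyer found a repulsive stress [4]. For a massless field the self-energy is usually regarded as unambiguous only when the heat kernel coefficient $a_2$ vanishes. The list of such configurations is short; see [5] for a survey and a recent addition. The electromagnetic dielectric ball is not on it [6]. Subtracting the bulk energy, as done by Milton [7], does not make that problem finite, and even the dilute limit has been disputed [8, 9]. For dilute dispersive dielectrics, Barton found that attractive cutoff-dependent terms dominate [10].

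In Symanzik's approach [11] matter is represented by a potential in a renormalizable action. Vacuum energies in such models have been computed for planar and spherically symmetric profiles [12, 13]. Fialkovsky, Markov and Pis'mak [14] observed that a slab can be treated as the gap between two semi-infinite bodies. This gives it a finite self-pressure and fixes the free counter-term. They described their example as the only one known and suggested searching for others, the ball in particular.

We solve this problem in their model for all shapes. We construct the self-energy, determine exactly when it is finite, and prove that the self-stress always has the same sign. No symmetry, convexity or weak coupling is assumed. We know of no earlier sign theorem for a self-stress in this generality.

Several of our tools are established ones. The loop representation is that of the worldline method [15, 3], and the positivity in Section 3.1 is Symanzik's classical bound on the partition function [16]. The decrease of $\mathcal E/R^3$ is a counterpart of the monotonicity in $\hbar$ studied by Harrell and Stubbe [17]. Subadditivity of the covariogram has been used to compare nonlocal perimeters at different scales [18]. Section 4.2 adapts the calibration argument for such perimeters [19], and the Appendix adapts known rearrangement inequalities [20].

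Section 2 defines the model. Section 3 gives the exact formula (13), the finiteness criterion (21) and the bounds (22). Section 4 contains the main inequality (29) and its companions. Section 5 treats the slab and the ball, and extends the limiting procedure of [14] to any bounded body.

## 2. Statement of the problem

Let $\Omega\subset\mathbb R^3$ be a measurable set with $0<|\Omega|<\infty$, let $\chi$ be its characteristic function and $\Omega^c$ its complement. The body need not be connected. The Euclidean action is

$$
S=\frac12\int d^4x\;\phi\left(-\partial^2+m^2+\kappa\chi\right)\phi ,\qquad \kappa\neq0 .\tag{1}
$$

We write $a=m^2$ and $b=M^2=m^2+\kappa$ for the squared masses outside and inside. Both are assumed non-negative, and either may vanish.

Put $H=-\Delta+a+\kappa\chi$ and $H_0=-\Delta+a$. With a proper-time cutoff $\delta$, the vacuum energy is

$$
E_\delta(\Omega)=-\frac12\int_\delta^\infty\frac{dt}{t}\,(4\pi t)^{-1/2}\,{\rm Tr}\left(e^{-tH}-e^{-tH_0}\right).\tag{2}
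$$

The counter-terms of the model are the integrals of $\kappa\chi$ and of $(\kappa\chi)^2$. Both are proportional to $|\Omega|$, so renormalization leaves the coefficient of the volume undetermined. We define the self-energy by

$$
\mathcal E(\Omega)=\lim_{\delta\to0}\Big\{E_\delta(\Omega)-|\Omega|\,[e_\delta(b)-e_\delta(a)]\Big\},\qquad
e_\delta(c)=-\frac1{32\pi^2}\int_\delta^\infty\frac{dt}{t^3}\,e^{-ct},\tag{3}
$$

where $e_\delta(c)$ is the vacuum energy density of a homogeneous medium. Sections 3.4 and 5.3 show that this choice is singled out by the model. No surface term is subtracted.

Our estimates involve the geometry through one function,

$$
\rho(r)=\frac1{4\pi}\int_{S^2}dn\,\big|\Omega\setminus(\Omega+rn)\big|
=\frac1{8\pi}\int_{S^2}dn\,\big\|\chi-\chi(\cdot-rn)\big\|_{L^1}.\tag{4}
$$

It is continuous, satisfies $0\le\rho\le|\Omega|$, and tends to $|\Omega|$ as $r\to\infty$. Moreover,

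$$
\rho(r+r')\le\rho(r)+\rho(r'),\qquad \rho(r)\le\tfrac14|\partial\Omega|\,r .\tag{5}
$$

The first relation is the triangle inequality in $L^1$. The second holds when the perimeter $|\partial\Omega|$ is finite. It is the angular average of the standard bound $\|\chi-\chi(\cdot-h)\|_{L^1}\le\int_{\partial\Omega}|h\cdot\nu|\,dS$, where $\nu$ is the normal [21].

## 3. Self-energy of a single body

### 3.1. Calculation of the determinant

Let $w(u)$, $0\le u\le1$, be the Brownian bridge in $\mathbb R^3$ with covariance $2u(1-u')\delta_{ij}$ for $u\le u'$. The loop $y(u)=x+\sqrt t\,w(u)$ spends inside the body the fraction of time

$$
\theta=\theta_\Omega=\int_0^1du\,\chi(y(u)).\tag{6}
$$

We write $\langle X\rangle_t=\int d^3x\,\mathbb E X$, where $\mathbb E$ is the average over $w$. This measure on loops is invariant under moving the base point along the loop. Clearly $\langle\theta\rangle_t=|\Omega|$, and the Feynman–Kac formula [22] gives

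$$
{\rm Tr}\left(e^{-tH}-e^{-tH_0}\right)=(4\pi t)^{-3/2}\left\langle e^{-t(a+\kappa\theta)}-e^{-ta}\right\rangle_t .\tag{7}
$$

The subtraction in (3) can therefore be made loop by loop:

$$
\mathcal E(\Omega)=\frac1{32\pi^2}\int_0^\infty\frac{dt}{t^3}\,\langle F(\theta)\rangle_t,\tag{8}
$$

$$
F(\theta)=(1-\theta)e^{-ta}+\theta e^{-tb}-e^{-t[(1-\theta)a+\theta b]} .\tag{9}
$$

The function $F$ is strictly concave and vanishes at $\theta=0$ and $\theta=1$, so $F\ge0$. Hence the limit (3) exists in $[0,\infty]$. It is the same for any proper-time cutoff function that lies between $0$ and $1$ and tends pointwise to $1$.

The function $F$ is unchanged under $a\leftrightarrow b$, $\theta\leftrightarrow1-\theta$, which exchanges the body and its surroundings. The product $\theta(1-\theta)$ is unchanged too. Up to the end of Section 4.1 we therefore take $m<M$. The bounds for $m>M$ follow by interchanging the two masses.

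Differentiating (9) gives

$$
\partial_bF=t\theta\,e^{-tb}\left(e^{\kappa t(1-\theta)}-1\right),\qquad
\partial_aF=t(1-\theta)\,e^{-ta}\left(e^{-\kappa t\theta}-1\right).\tag{10}
$$

Both $F$ and $\partial_bF$ vanish at $a=b$, and $-\partial_a\partial_bF=t^2\theta(1-\theta)e^{-t[(1-\theta)a+\theta b]}$. Integrating twice, we obtain

$$
F=t^2\,\theta(1-\theta)\iint_{a<a'<b'<b}da'\,db'\;e^{-t[(1-\theta)a'+\theta b']}.\tag{11}
$$

Let $k_t$ be the heat kernel and $G_{a',b'}$ the Green function of $-\Delta+a'(1-\chi)+b'\chi$. The factor $\theta(1-\theta)$ marks one point of the loop in $\Omega$ and one in $\Omega^c$. Taking the first as the base point,

$$
(4\pi t)^{-3/2}\left\langle\theta(1-\theta)e^{-t[(1-\theta)a'+\theta b']}\right\rangle_t
=\int_0^1du\int_\Omega d^3x\int_{\Omega^c}d^3y\;k_{tu}(x,y)\,k_{t(1-u)}(y,x).\tag{12}
$$

Integration with $t\,dt$ turns the product of heat kernels into $G_{a',b'}(x,y)^2$. We also use

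$$
\tfrac12(4\pi t)^{-1/2}=\int_0^\infty\frac{d\omega}{2\pi}\,e^{-\omega^2t}.
$$

All integrands are non-negative, so the order of integration is immaterial. Equations (8), (11) and (12) give

$$
\mathcal E(\Omega)=\int_0^\infty\frac{d\omega}{2\pi}\iint_{a<a'<b'<b}da'\,db'\int_\Omega d^3x\int_{\Omega^c}d^3y\;G_{a'+\omega^2,\,b'+\omega^2}(x,y)^2 .\tag{13}
$$

This formula is exact and contains neither a cutoff nor a subtraction.

### 3.2. The pair integral

For equal masses $G_{c,c}(x,y)=e^{-\sqrt c|x-y|}/(4\pi|x-y|)$. We introduce

$$
P(c)=\int_\Omega d^3x\int_{\Omega^c}d^3y\;G_{c,c}(x,y)^2=\frac1{4\pi}\int_0^\infty dr\,\rho(r)\,e^{-2\sqrt c\,r},\tag{14}
$$

$$
Q(c)=\frac1{32\pi^2}\int_0^\infty\frac{dt}{t}\,e^{-ct}\langle\theta(1-\theta)\rangle_t
=\int_0^\infty\frac{d\omega}{2\pi}\,P(c+\omega^2)
=\frac{\sqrt c}{8\pi^2}\int_0^\infty dr\,\rho(r)\,K_1(2\sqrt c\,r).\tag{15}
$$

The second expression for $Q$ follows from (12).

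The dependence of these integrals on $c$ is restricted by subadditivity. Put $L(\mu)=\int_0^\infty\rho(r)e^{-\mu r}dr$. By (5),

$$
-L'(\mu)=\int_0^\infty\!\!\int_0^\infty\rho(r+r')\,e^{-\mu(r+r')}\,dr\,dr'<\frac{2}{\mu}\,L(\mu).\tag{16}
$$

The inequality is strict because $\rho(r+r')<\rho(r)+\rho(r')$ when $r$ and $r'$ are both large. Thus $\mu^2L(\mu)$ increases. Setting $\mu=2\sqrt c$, we find that for every body *$cP(c)$ is strictly increasing*. Substituting $\omega=\sqrt c\,v$ in (15) then shows that

$$
q(c)\equiv\sqrt c\,Q(c)=\int_0^\infty\frac{dv}{2\pi}\;c\,P\big(c(1+v^2)\big)\quad\text{is non-decreasing.}\tag{17}
$$

### 3.3. Absence of divergences

The exponential in (11) lies between $e^{-tb'}$ and $e^{-ta'}$. Therefore

$$
\mathcal E_-\le\mathcal E\le\mathcal E_+,\qquad
\mathcal E_-=\int_a^b(c-a)\,Q(c)\,dc,\qquad
\mathcal E_+=\int_a^b(b-c)\,Q(c)\,dc .\tag{18}
$$

To compare the two sides we need

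$$
\int_a^b\frac{c-a}{\sqrt c}\,dc=\tfrac23(M-m)^2(M+2m),\qquad
\int_a^b\frac{b-c}{\sqrt c}\,dc=\tfrac23(M-m)^2(2M+m).\tag{19}
$$

The ratio of these integrals is

$$
\gamma=\frac{M+2m}{2M+m},\qquad \tfrac12\le\gamma<1 .
$$

From (17) and (19),

$$
\mathcal E_+\le\tfrac23(M-m)^2(2M+m)\,q(b).\tag{20}
$$

This holds also for $m=0$, so there is no infrared divergence.

The function $K_1(z)$ behaves as $1/z$ at small $z$ and decays exponentially at large $z$. Hence $Q(c)$ is finite for one $c>0$, and then for all of them, exactly when $\rho(r)/r$ is integrable at the origin. With (18) and (20) we conclude that *the self-energy is strictly positive, and it is finite if and only if*

$$
\int_0^1\frac{\rho(r)}{r}\,dr<\infty .\tag{21}
$$

This condition is assumed from now on. It holds for every body of finite perimeter, whatever its edges and corners. It also holds for rough bodies with $\rho(r)=O(r^s)$ for some $s>0$.

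Next consider the weight $[(c-a)-\gamma(b-c)]/\sqrt c$ on $(a,b)$. It has zero integral and changes sign once, from negative to positive, at some point $c_0$. Its product with $q(c)-q(c_0)$ is non-negative by (17). Integrating this product gives $\mathcal E_-\ge\gamma\mathcal E_+$, and so

$$
\mathcal E_-\le\mathcal E\le\gamma^{-1}\mathcal E_-\le2\,\mathcal E_- .\tag{22}
$$

By (14) and (15), $\mathcal E_-$ is the integral of an explicit function of $|x-y|$ over $\Omega\times\Omega^c$. Pairwise summation with this kernel thus reproduces the exact self-energy within a factor of two, for every shape and coupling.

For finite perimeter, (5) gives $P(c)\le|\partial\Omega|/(64\pi c)$ and $q\le|\partial\Omega|/(256\pi)$. Hence

$$
\mathcal E(\Omega)\le\frac{(M-m)^2(2M+m)}{384\pi}\,|\partial\Omega| .\tag{23}
$$

In the opposite direction, the Appendix shows that $\mathcal E(\Omega)\ge\mathcal E(B)$ for the ball $B$ of the same volume.

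### 3.4. Renormalization procedure

The substitution $x\to Rx$, $t\to R^2t$ in (8) yields

$$
\mathcal E(R\Omega;a,b)=R^{-1}\,\mathcal E(\Omega;R^2a,R^2b).\tag{24}
$$

With (11), and with $\theta$ referring to the undilated body,

$$
\frac{\mathcal E(R\Omega)}{R^3}=\frac1{32\pi^2}\int_0^\infty\frac{dt}t\iint_{a<a'<b'<b}da'\,db'\,
\left\langle\theta(1-\theta)\,e^{-R^2t[(1-\theta)a'+\theta b']}\right\rangle_t .\tag{25}
$$

Condition (21) is invariant under dilations, so (25) is finite for all $R>0$. It is the Laplace transform, in the variable $R^2$, of a positive measure on $(0,\infty)$. It is therefore smooth, it may be differentiated under the integral, its derivative is strictly negative, and it tends to zero as $R\to\infty$.

Any other choice of counter-terms adds a multiple of $|\Omega|$ to $\mathcal E$. Thus *(3) is the only renormalized energy whose ratio to the volume vanishes for large bodies*. This characterization does not use a large-mass limit and applies equally at $m=0$.

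## 4. Self-stress

### 4.1. Dilation of an arbitrary body

The integrated self-stress is measured by the work done in a uniform dilation,

$$
\mathcal W=\frac{d}{dR}\,\mathcal E(R\Omega)\Big|_{R=1}=2\,(a\partial_a+b\partial_b)\,\mathcal E-\mathcal E ,\tag{26}
$$

where we used (24). Positive $\mathcal W$ means that the vacuum compresses the body.

Apply $e^z-1\ge z$ to both expressions in (10). This gives, for every loop,

$$
(a\partial_a+b\partial_b)F\ \ge\ \kappa\,t^2\,\theta(1-\theta)\left(b\,e^{-tb}-a\,e^{-ta}\right).\tag{27}
$$

The right-hand side changes sign as a function of $t$, so a definite sign can appear only after integration. Using (15) and then (17),

$$
(a\partial_a+b\partial_b)\,\mathcal E\ \ge\ \kappa\,\big[M\,q(b)-m\,q(a)\big]\ \ge\ (M-m)^2(M+m)\,q(b).\tag{28}
$$

For $m=0$ the term containing $q(a)$ is absent. We insert (28) into (26) and estimate the last term of (26) by (18) and (20):

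$$
\begin{aligned}
\mathcal W&\ge(M-m)^2\,q(b)\left[2(M+m)-\tfrac23(2M+m)\right]\\
&=\tfrac23(M-m)^2(M+2m)\,q(b)\ \ge\ \gamma\,\mathcal E_+\ \ge\ \gamma\,\mathcal E .
\end{aligned}
$$

On the other hand, the negative derivative of (25) means that $\mathcal W<3\mathcal E$. Both arguments apply to $R\Omega$ in place of $\Omega$, and we arrive at the main result.

*For every body satisfying (21), all masses $m\neq M$ and all $R>0$,*

$$
\boxed{\ \gamma\,\mathcal E(R\Omega)\ \le\ R\,\frac{d}{dR}\,\mathcal E(R\Omega)\ <\ 3\,\mathcal E(R\Omega)\ }\tag{29}
$$

*where $\gamma=(m_>+2m_<)/(2m_>+m_<)\ge\frac12$, and $m_>$, $m_<$ are the larger and the smaller of the two masses. In particular, the self-stress is always compressive.*

The constant $3$ cannot be lowered. If $\Omega$ is bounded, then $\rho=|\Omega|$ at large $r$, and (15) gives $Q(c)=-|\Omega|\ln c/(32\pi^2)+O(1)$ as $c\to0$. For the dilated body $Q(c)$ is replaced by $R^3Q(R^2c)$. The two bounds (18) then agree to leading order:

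$$
\mathcal E(R\Omega)=\frac{\kappa^2|\Omega|}{32\pi^2}\,R^3\ln\frac1R+O(R^3),\qquad R\to0 .
$$

We do not claim that $\gamma$ is optimal.

There is no conflict with the repulsion found for ideal shells [4, 5]. Those results concern a term proportional to $1/R$, isolated from cutoff-dependent contributions. In the model (1) the surface energy is finite and is part of the answer.

### 4.2. Convex bodies

Inequality (29) concerns the total stress. For a convex body the sign is the same at each part of the surface. In this subsection $\kappa$ may have either sign.

Fix a unit vector $n$ and let $\Pi_s=\{y:n\cdot y<s\}$. Almost surely the loop spends zero time on every level set of $n\cdot y$. Indeed, $n\cdot y(u)=n\cdot y(u')$ has probability zero for almost every pair $u,u'$. Hence $\varphi(s)=\theta_{\Omega\cap\Pi_s}$ is continuous and non-decreasing, and the chain rule gives

$$
F(\theta_\Omega)-F(\theta_{\Omega\cap\Pi_s})=\int_s^\infty F'(\varphi)\,d\varphi
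=\int_0^1du\;\chi_{\Omega\setminus\Pi_s}(y(u))\,F'\big(\varphi(n\cdot y(u))\big).\tag{30}
$$

Let $\tau(u)$ be the measure of the set of $u'$ for which $n\cdot w(u')<n\cdot w(u)$. It does not depend on $x$, and as a function of $u$ it is uniformly distributed on $[0,1]$.

We have $\varphi(n\cdot y(u))\le\tau(u)$, and $F'$ is decreasing. Integrating (30) over $x$ therefore gives at least

$$
|\Omega\setminus\Pi_s|\int_0^1F'(\tau)\,d\tau=|\Omega\setminus\Pi_s|\,[F(1)-F(0)]=0 .
$$

So removing the part of a body that lies beyond a plane never raises its self-energy. A closed convex set $C$ is a countable intersection of half-spaces. Repeating the cut and applying Fatou's lemma, we obtain

$$
\mathcal E(\Omega\cap C)\le\mathcal E(\Omega).\tag{31}
$$

In particular, $\mathcal E(C)\le\mathcal E(\Omega)$ whenever $C\subset\Omega$. *No outward displacement of any part of the surface of a convex body can lower its self-energy.*

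### 4.3. Dispersion and temperature

The sign of the stress can be established at each frequency separately. Define

$$
f(\Omega;a,b)=\int_0^\infty\frac{dt}t\,(4\pi t)^{-3/2}\langle F\rangle_t ,\tag{32}
$$

which is the logarithm of the three-dimensional determinant with its bulk part removed. A scalar dielectric in vacuum is described by $-\Delta+\omega^2[1+(\epsilon(i\omega)-1)\chi]$. Its self-energy is

$$
\mathcal E=\int_0^\infty\frac{d\omega}{2\pi}\,f\big(\Omega;\omega^2,\omega^2\epsilon(i\omega)\big).\tag{33}
$$

We assume finite perimeter and $0<\omega^2[\epsilon(i\omega)-1]\le\omega_p^2$ for $\omega>0$. This includes the plasma, Drude and Lorentz models.

As in (18), $0<f\le\int_a^b(b-c)P(c)\,dc$ for $a<b$. The estimate $P(c)\le|\Omega|/(8\pi\sqrt c)$ shows that the integrand of (33) is bounded at small $\omega$. The estimate $P(c)\le|\partial\Omega|/(64\pi c)$ shows that it is at most $\omega_p^4|\partial\Omega|/(128\pi\omega^2)$. Thus (33) is finite.

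Now $f(R\Omega;a,b)=f(\Omega;R^2a,R^2b)$. By (27) and the strict increase of $cP(c)$,

$$
\frac{d}{dR}f(R\Omega;a,b)\Big|_{R=1}\ \ge\ 2\kappa\,[\,bP(b)-aP(a)\,]>0\qquad(\kappa=b-a\neq0).\tag{34}
$$

Equation (11) also gives $R\,\partial_Rf\le4f$, which permits differentiation under the frequency integral. *The self-stress of a dispersive scalar dielectric is therefore finite and compressive for every shape.*

At temperature $T$ the frequency integral becomes $T$ times the Matsubara sum, with half weight at $\omega=0$. The same estimates apply term by term to the free energy, both here and in the model (1).

## 5. Particular geometries

### 5.1. The slab and the surface tension

For a slab of width $\ell$ we take (3) per unit area. Put $E_c=\sqrt{k^2+c}$, where $k$ is the momentum along the slab, including the frequency. The one-dimensional determinant is known ([12]; [14], Section 3.3):

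$$
\frac{e^{-\ell E_a}}{4E_aE_b}\left[e^{\ell E_b}(E_a+E_b)^2-e^{-\ell E_b}(E_a-E_b)^2\right].
$$

The subtraction (3) removes $\ell(E_b-E_a)$ from its logarithm and leaves

$$
\mathcal E_{\rm slab}=2\sigma+\int\frac{d^3k}{2(2\pi)^3}\ln\left[1-\frac{\kappa^2e^{-2\ell E_b}}{(E_a+E_b)^4}\right],\qquad
\sigma=\frac1{8\pi^2}\int_0^\infty dk\,k^2\ln\frac{(E_a+E_b)^2}{4E_aE_b}.\tag{35}
$$

The pressure $-\partial_\ell\mathcal E_{\rm slab}$ is exactly the one obtained in Section 4.5 of [14].

If one mass vanishes, then $2\sigma=(\pi/6-4/9)\,m_>^3/(4\pi^2)$, which is the constant term in the Dirichlet limit of [14]. For a flat interface $q=1/(256\pi)$ per unit area, and in this case $\sigma/\mathcal E_-=8-64/(3\pi)\approx1.21$, in agreement with (22).

The same $\sigma$ governs any large bounded body with a $C^2$ boundary. For a fixed loop, only base points within $\sqrt t\max|w|$ of the boundary contribute to (8). In normal coordinates, $R^{-2}\int d^3x\,F(\theta_{R\Omega})$ therefore tends to the integral over $\partial\Omega$ of the corresponding half-space expression.

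The limit may be taken under the remaining integrals. For $a<b$ we have

$$
F\le t^2\theta(1-\theta)\int_a^b(b-c)e^{-ct}dc,\qquad
\int d^3x\,\theta(1-\theta)\le R^2|\partial\Omega|\sqrt t\,\max|w|,
$$

and these give an integrable majorant. The case $a>b$ is symmetric. The same argument for a slab with $\ell\to\infty$ identifies the half-space value with $\sigma$. Hence

$$
\lim_{R\to\infty}R^{-2}\,\mathcal E(R\Omega)=\sigma\,|\partial\Omega| .\tag{36}
$$

### 5.2. The ball

Let $B_R$ be the ball of radius $R$. We repeat the derivation of (30) with concentric spheres in place of planes, and move the base point of the loop to $y(u)$. This gives

$$
\mathcal E(B_R)=\int_0^R4\pi r^2\,p(r)\,dr,\qquad
p(r)=\frac1{32\pi^2}\int_0^\infty\frac{dt}{t^3}\,\mathbb E\,F'(\theta_{B_r}),\tag{37}
$$

where the loops in $p(r)$ are based at a point of the sphere $\partial B_r$.

Balls with a common tangent plane at this point are nested and lie in one half-space. For the half-space, $\theta$ is distributed as $\tau(u)$ of Section 4.2, that is, uniformly, so $\mathbb EF'=0$. Since $F'$ is strictly decreasing, $\mathbb EF'(\theta_{B_r})$ is positive and strictly decreasing in $r$. This justifies the interchange of integrals in (37).

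The function $p$ is monotone and $r^2p(r)$ is locally integrable, so $p(r)$ is finite for all $r>0$. It is continuous by dominated convergence. Thus *the pressure $p(R)$ on a ball is directed inward and decreases strictly with the radius*. As $p$ is monotone, (36) may be differentiated, which yields the Laplace law $p(R)\sim2\sigma/R$ as $R\to\infty$.

To obtain an explicit formula, introduce the frequency as in Section 3.1 and put $\alpha=\sqrt{a+\omega^2}$, $\beta=\sqrt{b+\omega^2}$. At a given frequency,

$$
F'=\left[e^{-t\beta^2}-e^{-t\alpha^2}+\kappa te^{-t\alpha^2}\right]+\kappa t\left[e^{-t(\alpha^2+\kappa\theta)}-e^{-t\alpha^2}\right].
$$

We integrate with the measure $(4\pi t)^{-3/2}dt/t$. The first bracket gives $[\frac23(\beta^3-\alpha^3)-\kappa\alpha]/(4\pi)$. After averaging, the second term gives $\kappa\,(G_{\alpha^2,\beta^2}-G_{\alpha^2,\alpha^2})$ at coinciding points on the sphere.

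Let $\nu=l+\frac12$. The regular interior solution is $r^{-1/2}I_\nu(\beta r)$, and the decaying exterior solution is $r^{-1/2}K_\nu(\alpha r)$. The radial Green function at $r=r'=R$ is therefore $1/(RN_l)$, where

$$
N_l=\beta R\,\frac{I_\nu'(\beta R)}{I_\nu(\beta R)}-\alpha R\,\frac{K_\nu'(\alpha R)}{K_\nu(\alpha R)} .
$$

For $\beta=\alpha$ the Wronskian reduces $1/N_l$ to $I_\nu K_\nu$. Summing over partial waves,

$$
p(R)=\frac1{8\pi^2}\int_0^\infty d\omega\left\{\frac23(\beta^3-\alpha^3)-\kappa\alpha+\frac\kappa R\sum_{l=0}^\infty(2l+1)\left[\frac1{N_l}-I_\nu(\alpha R)K_\nu(\alpha R)\right]\right\}.\tag{38}
$$

At fixed $\omega$ the square bracket is $O(l^{-3})$, so the sum converges absolutely. By the argument above, the expression in braces is positive and the frequency integral converges. With $\alpha=\omega$, $\beta=\omega\sqrt{\epsilon(i\omega)}$ and $\kappa=\beta^2-\alpha^2$, the same formula gives the pressure on the scalar dielectric ball of Section 4.3.

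### 5.3. The self-interaction limit

In [14] the slab is regarded as a gap in another medium, and the gap is opened without changing the amount of that medium. We now carry out this construction for any bounded $\Omega$ satisfying (21).

Take $M$ as the mass in empty space and $m$ as the mass in matter, and mark quantities in this exchanged model with a tilde. Compare a solid ball $B_L\supset\Omega$ with a ball $B_{L'}$ containing the cavity $\Omega$. Choose $L'$ so that $|B_{L'}|-|\Omega|=|B_L|$. The two volumes are equal, so the bulk terms cancel:

$$
\lim_{\delta\to0}\left[\tilde E_\delta(B_{L'}\setminus\Omega)-\tilde E_\delta(B_L)\right]=\tilde{\mathcal E}(B_{L'}\setminus\Omega)-\tilde{\mathcal E}(B_L).
$$

Let $\eta$ be the fraction of time that a loop spends outside $B_{L'}$. By the symmetry of $F$, the integrand for the hollow ball is $F(\theta_\Omega+\eta)$, and the integrand for $B_{L'}$ is $F(\eta)$. From (9),

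$$
F(\theta+\eta)=F(\theta)+F(\eta)-e^{-ta}\left(1-e^{-\kappa t\theta}\right)\left(1-e^{-\kappa t\eta}\right).\tag{39}
$$

The subtracted term is non-negative. It is at most $F(\theta)+F(\eta)$ and so is integrable. For each loop it decreases to zero as $L'\to\infty$, and hence its integral vanishes in this limit.

It remains to compare the two solid balls. By (29) and (23),

$$
0\le\tilde{\mathcal E}(B_{L'})-\tilde{\mathcal E}(B_L)\le\tilde{\mathcal E}(B_L)\,\frac{|\Omega|}{|B_L|}=O(L^{-1}).
$$

We conclude that

$$
\mathcal E(\Omega)=\lim_{L\to\infty}\,\lim_{\delta\to0}\left[\tilde E_\delta(B_{L'}\setminus\Omega)-\tilde E_\delta(B_L)\right].\tag{40}
$$

The right-hand side contains only unrenormalized energies. It defines the self-energy without any counter-term or normalization condition, and the result coincides with (3).

## 6. Conclusion

The finite self-energy found for a slab in [14] exists for every body that satisfies (21), and only for those. It is given by the positive integral (13) and, for bounded bodies, by the counter-term-free limit (40). The coefficient $a_2$ need not vanish for this. What matters is that the divergences depend on the body only through its volume.

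The self-stress obtained in this way is compressive for all shapes and couplings, with the two-sided bound (29). The sign is local for convex bodies and survives dispersion and finite temperature. The ball minimizes the self-energy at fixed volume, and the pressure on it is given by (38).

These results are for scalar fields. For the Maxwell field the TM modes produce surface divergences that a bulk subtraction does not remove [6, 9], and we do not resolve that problem. The best lower constant in (29) also remains to be found.

## Appendix. The body of least self-energy

We prove that $\mathcal E(\Omega)\ge\mathcal E(B)$ when $B$ is a ball with $|B|=|\Omega|$. The method is two-point rearrangement [20], and it covers both signs of $\kappa$.

Let $\Pi$ be a half-space and $\bar x$ the reflection of $x$ in its boundary. For $x\in\Pi$, the polarization of $\chi$ places the larger of $\chi(x),\chi(\bar x)$ at $x$ and the smaller at $\bar x$.

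Replace $\theta$ by $\theta_N=N^{-1}\sum_{j=1}^N\chi(y(j/N))$. Translations are continuous in $L^1$ and $w$ is continuous, so $\langle|\theta_N-\theta|\rangle_t\to0$. Since $F$ is Lipschitz, it suffices to study

$$
(4\pi t)^{-3/2}\langle F(\theta_N)\rangle_t=\int\prod_{j=1}^Nd^3x_j\;g_{t/N}(x_j-x_{j+1})\;F(\theta_N),\qquad x_{N+1}=x_1,
$$

where $g_t$ is the free heat kernel.

Restrict each $x_j$ to $\Pi$ and sum over the choices $x_j$ or $\bar x_j$, labelled by $s_j=\pm1$. Because $|x_j-x_{j+1}|\le|x_j-\bar x_{j+1}|$, the product of kernels is proportional to $\exp\sum_jJ_js_js_{j+1}$ with $J_j\ge0$. This is a ferromagnetic Ising ring. Its odd correlation functions vanish, and its even ones are non-negative, as is seen by expanding the exponential.

The part of $F$ that is linear in $\theta_N$ contributes the same amount before and after polarization, because each $s_j$ has zero mean. The remaining part has the form $-e^{-ta}\prod_j(U_j+V_js_j)$ with $U_j>0$. Polarization keeps $U_j$ and replaces $V_j$ by $-{\rm sgn}(\kappa)|V_j|$. On expanding the product, each even term is replaced by its absolute value. Hence polarization does not increase $\langle F\rangle_t$.

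There is a sequence of half-spaces such that the successive polarizations of any non-negative integrable function converge in $L^1$ to its symmetric decreasing rearrangement [23]. At fixed $t$, the quantity $\langle F\rangle_t$ is Lipschitz in $\chi$ with respect to the $L^1$ norm. Therefore $\langle F(\theta_B)\rangle_t\le\langle F(\theta_\Omega)\rangle_t$ for every $t$, and the claim follows from (8).
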